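\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\H}{{\sf H}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}

\title{A dimension-free Li-Yau inequality and its optimal\\ finite dimensional form in $\RCD(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Li-Yau inequality for the heat flow of every $\RCD(0,\infty)$ probability space, with no bound on the dimension or on the diameter. When the diameter is at most $D$ it gives $-\Delta\log \H_tf\le 8D^2/t^2$, and the constant $8$ is sharp. For $\RCD(0,N)$ spaces we find an explicit bound which joins this estimate to the classical $N/(2t)$. It is the best possible one of the form $\frac Nt\Psi(\frac{D^2}{Nt})$.
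\end{abstract}

\tableofcontents

\section{Introduction}

Li and Yau \cite{LY} proved that the heat semigroup of a complete $N$-dimensional manifold with nonnegative Ricci curvature satisfies, for positive $f$,
\begin{equation}\label{LY}
-\Delta\log\H_tf=\frac{|\nabla \H_tf|^2}{(\H_tf)^2}-\frac{\Delta \H_tf}{\H_tf}\le\frac N{2t}.
\end{equation}
Garofalo and Mondino \cite[Theorem 1.1]{GM} extended \eqref{LY} to the $\RCD^*(0,N)$ spaces $(X,\sfd,\mm)$ with $N<\infty$ and $\mm(X)=1$. The purpose of this paper is to remove the assumption $N<\infty$ from their theorem, and to improve its right-hand side when $N$ is finite.

After \cite{GM}, Jiang \cite{J} treated infinite measures, and Zhang and Zhu \cite{ZZ} treated local solutions. For a nonzero curvature bound $K$, Bakry, Bolley and Gentil \cite{BBG17} found an inequality stronger than the classical ones. For compact spaces with $K<0$, bounds on $-\Delta\log\H_tf$ involving the diameter are due to Gigli and Tamanini \cite{GT} and to Q.~S.~Zhang \cite{Z}, who asks for their sharp form; see also \cite{SW,GP}. These bounds depend on the dimension, and at $K=0$ those of \cite{J,BBG17,Z} reduce to \eqref{LY}. The closest dimension-free statement known to us is an integrated one: the Fisher information of $\H_t\mu$ is at most $W_2^2(\mu,\mm)/t^2$, by the regularizing effect of gradient flows \cite{AGS08,AGS14}.

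Throughout the paper $\mm(X)=1$ and $\mm$ has full support. In our first result the role of the dimension is taken by the function
\[
R(x):=\Big(\int_X\sfd^2(x,y)\,\d\mm(y)\Big)^{1/2},
\]
which is automatically finite (Subsection \ref{ss:curv}).

\begin{theorem}[Dimension-free Li-Yau inequality]\label{T1}
Let $(X,\sfd,\mm)$ be an $\RCD(0,\infty)$ space with $\mm(X)=1$, and let $0\le f\in L^2(X,\mm)$. For every $t>0$ the function $u=\H_tf$ satisfies, $\mm$-a.e.,
\begin{equation}\label{two}
|\nabla u|^2\le\frac{u}{t^2}\big(R^2u+3\H_t(R^2f)\big),\qquad
|\Delta u|\le\frac2{t^2}\big(R^2u+\H_t(R^2f)\big),
\end{equation}
and therefore
\begin{equation}\label{free}
|\nabla u|^2-u\Delta u\le\frac u{t^2}\big(3R^2u+5\H_t(R^2f)\big).
\end{equation}
In particular, if $\diam X\le D$, then
\begin{equation}\label{eight}
|\nabla u|^2-u\Delta u\le\frac{8D^2}{t^2}\,u^2 .
\end{equation}
\end{theorem}

The theorem covers every log-concave probability measure on $\mathbb R^d$. On an unbounded space some weight is necessary: for the standard Gaussian measure on $\mathbb R$ and $f=e^x$ one has $-\Delta\log\H_tf=e^{-t}x$.

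When $N<\infty$, the assumption $\mm(X)=1$ forces $X$ to be bounded, so both \eqref{LY} and \eqref{eight} apply. Our second result contains both. Set
\[
\kappa(\theta):=\frac1{2\theta}\Big((1+\theta)e^{-\theta/2}-\sqrt{1-\theta^2}\Big)^2,\qquad 0<\theta\le1 .
\]
We will check that $\kappa$ is an increasing bijection onto $(0,2/e]$. Define $\theta=\theta(N,D,t)$ and $\B$ by
\begin{equation}\label{defB}
\kappa(\theta)=\min\Big\{\frac{D^2}{Nt},\frac2e\Big\},\qquad
\B(N,D,t):=\frac Nt\,\frac\theta{1+\theta},\qquad \B(\infty,D,t):=\frac{8D^2}{t^2}.
\end{equation}

\begin{theorem}[Improved Li-Yau inequality in finite dimension]\label{T2}
Let $(X,\sfd,\mm)$ be an $\RCD(0,N)$ space with $1\le N<\infty$, $\mm(X)=1$ and $\diam X\le D$, and let $0\le f\in L^1(X,\mm)$. For every $t>0$ the function $u=\H_tf$ satisfies, $\mm$-a.e.,
\begin{equation}\label{main}
|\nabla u|^2-u\Delta u\le\B(N,D,t)\,u^2,\qquad -\Delta u\le\frac{N\theta}{2t}\,u .
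\end{equation}
Here $\B\le\min\{N/(2t),\,8D^2/t^2\}$, and $\B<N/(2t)$ exactly when $Nt>eD^2/2$. Moreover, for all $t>0$,
\begin{equation}\label{strict}
|\nabla u|^2-u\Delta u\le\frac N{2t}\Big(1-\frac12e^{-8D^2/t}\Big)u^2 .
\end{equation}
\end{theorem}

Our third result shows that $\B$ is the correct function. Let $\Lambda(N,D,t)$ be the least constant such that $|\nabla \H_tf|^2-\H_tf\,\Delta \H_tf\le\Lambda(\H_tf)^2$ for all bounded $f\ge0$ on all $\RCD(0,N)$ probability spaces of diameter at most $D$. By the theorems above, $\Lambda\le\B$.

\begin{theorem}[Optimality]\label{T3}
As $t/D^2\to0$,
\[
\frac{\Lambda(N,D,t)}{\B(N,D,t)}\longrightarrow1\qquad\text{uniformly in }N\in[1,\infty].
\]
\end{theorem}

Thus the constant $8$ is sharp, and so are the bounds $|\nabla u|\le 2Du/t$ and $|\Delta u|\le4D^2u/t^2$ given by \eqref{two}. Letting $N\to\infty$ with $D^2/(Nt)$ fixed, we see that every valid bound of the form $\frac Nt\Psi(\frac{D^2}{Nt})$ is at least $\B$ for all values of the parameters. In this sense the threshold $Nt=eD^2/2$ is exact. We do not determine $\Lambda$ for a fixed value of $t/D^2$; for $t\gg D^2$ the spectral gap gives a faster decay than that of $\B$.

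Integration along curves yields a parabolic Harnack inequality which remains meaningful for $N=\infty$.

\begin{corollary}[Harnack inequality]\label{C}
Let $(X,\sfd,\mm)$ be an $\RCD(0,N)$ space with $N\in[1,\infty]$, $\mm(X)=1$ and $\diam X\le D$. For bounded $f\ge0$, $x,y\in X$ and $0<s<t$,
\[
\H_sf(x)\le\H_tf(y)\exp\Big(\frac{\sfd^2(x,y)}{4(t-s)}+\int_s^t\B(N,D,r)\,\d r\Big),
\]
and the integral is at most $8D^2(1/s-1/t)$.
\end{corollary}

The proofs start from the semigroup interpolation of Bakry and Ledoux \cite{BL}, which is also the basis of \cite{GM}. We regard $\H_s\varphi\,\H_{t-s}f$ as an entropic interpolation, as in \cite{Le,Co}, and use it in both directions of time. The new step is to compare the entropy of the interpolation with that of the heat flows issued from its two endpoints. This gives two inequalities which, together with the monotonicity coming from the Bochner inequality, determine the sharp bound.

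\section{Preliminaries}

\subsection{Calculus and heat flow}

Let $(X,\sfd,\mm)$ be an $\RCD(0,N)$ space with $N\in[1,\infty]$; see \cite{AGS14,EKS} for the definitions. For $K=0$ the conditions $\RCD^*$ and $\RCD$ coincide, and they become weaker as $N$ increases. We put
\[
n:=N/2,\qquad 1/\infty:=0,\qquad\infty\cdot0:=0.
\]
Integrals without a specified domain are over $X$ with respect to $\mm$. We write $|\nabla f|$ for the minimal weak upper gradient, $\lip f$ for the slope, and $\Ent(\rho):=\int\rho\log\rho$.

The space $X$ is a length space, and $\H_t$ is a self-adjoint, mass preserving Markov semigroup. For $t>0$ there are probability densities $p_{t,x}$, with $p_{t+s,x}=\H_sp_{t,x}$, such that for $f\in L^\infty$ the function $x\mapsto\int fp_{t,x}$ is a representative of $\H_tf$ with Lipschitz constant at most $\|f\|_\infty/\sqrt{2t}$ \cite{AGS14}. We always use this representative. It follows that $(t,x)\mapsto p_{t,x}$ is continuous in $L^1$, which gives the first of the next two facts. The second is proved in \cite[Section 3]{AGS15}.
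\begin{itemize}
\item[(P1)] If $r\mapsto k_r$ is bounded in $L^\infty$ and continuous in $L^2$, then $\H_tk_r(x)$ is jointly continuous in $r$, $t>0$ and $x$.
\item[(P2)] If $f\in W^{1,2}$ is bounded and $|\nabla f|\le\zeta$ a.e., with $\zeta$ bounded and continuous, then $f$ has a Lipschitz representative with $\lip f\le\zeta$ everywhere.
\end{itemize}

\subsection{Test functions}

Let $\T$ be the set of $f\in D(\Delta)$ with $f,|\nabla f|,\Delta f\in L^\infty$ and $\Delta f\in W^{1,2}$, and let $\T_+:=\{f\in\T:\inf f>0\}$. Savar\'e \cite[Lemma 3.2]{Sa} proved that $|\nabla f|^2\in W^{1,2}$ for $f\in\T$. Hence $\T$ is an algebra, stable under composition with smooth functions.

If $f\in\T$, then $\H_sf\in\T$, the three $L^\infty$ bounds are uniform in $s$, and $s\mapsto\H_sf$ is $C^1$ from $[0,\infty)$ to $W^{1,2}$. This justifies the differentiations of integrals below. By truncating and then averaging $\H_sf$ against a smooth kernel in $s$, every nonnegative $f\in L^2$ is an $L^2$-limit of elements of $\T_+$. These can be taken uniformly bounded if $f$ is bounded.

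\subsection{Consequences of the curvature bound}\label{ss:curv}

For $g\in\T$, $\rho\in\T_+$ and $\tau>0$ we have the Bochner inequality and the Bakry-Ledoux estimate (see \cite{AGS14,AGS15} for $N=\infty$ and \cite{EKS} for $N<\infty$):
\begin{gather}
\int|\nabla g|^2\Delta\rho-2\int\rho\,\nabla g\cdot\nabla\Delta g\ge\frac1n\int\rho\,(\Delta g)^2,\label{Boch}\\
|\nabla\H_\tau g|^2+\frac\tau n(\H_\tau\Delta g)^2\le\H_\tau|\nabla g|^2\qquad\mm\text{-a.e.}\label{BL}
\end{gather}
By (P2), \eqref{BL} holds at every point with $\lip\H_\tau g$ in place of $|\nabla\H_\tau g|$.

Next, $R\in L^p$ for every $p<\infty$, by Borell's classical argument. Fix a ball $B_\varrho(o)$ of measure at least $2/3$. Let $r>3\varrho$, and let $S\subset X\setminus B_r(o)$ be bounded with positive measure. At time $\lambda=2\varrho/(r-\varrho)$, every geodesic from $B_\varrho(o)$ to $S$ lies outside $B_\varrho(o)$. Convexity of the entropy then gives $\log3\le\log\frac32-\lambda\log\mm(S)$. Hence $\mm(X\setminus B_r(o))\le2^{-(r-\varrho)/(2\varrho)}$, and the claim follows.

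If $N<\infty$ and $r=\sfd(o,x)>1$, the Bishop-Gromov inequality \cite{St} gives
\[
\mm(B_1(o))\le\mm\big(B_{r+1}(x)\setminus B_{r-1}(x)\big)\le1-\Big(\frac{r-1}{r+1}\Big)^N.
\]
So $X$ is bounded. In this case $\H_t$ maps $L^1$ continuously into $L^\infty$; see \cite[Subsection 2.3]{GM}.

\section{Three fundamental lemmas}\label{s:lem}

Fix $t>0$ and $f,\varphi\in\T_+$ with $\int\varphi\,\H_tf=1$. For $s\in[0,t]$ let
\[
u_s:=\H_s\varphi,\qquad v_s:=\H_{t-s}f,\qquad\rho_s:=u_sv_s .
\]
Each $\rho_s$ is a probability density. Define
\begin{gather*}
A(s):=\int|\nabla\log v_s|^2\rho_s,\qquad B(s):=\int|\nabla\log u_s|^2\rho_s,\\
E:=-\int\varphi\,\Delta\H_tf,\qquad\ell:=\int\rho_0\log v_0+\int\rho_t\log u_t .
\end{gather*}
Exchanging $f$ and $\varphi$ replaces $s$ by $t-s$, swaps $A$ and $B$, and preserves $E$ and $\ell$. We refer to this as \emph{symmetry}. The quantity to be estimated is
\begin{equation}\label{target}
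A(0)+E=\int\varphi\Big(\frac{|\nabla\H_tf|^2}{\H_tf}-\Delta\H_tf\Big).
\end{equation}
The first lemma collects known computations \cite{BL,GM,Le,Co}.

\begin{lemma}\label{L1}
On $[0,t]$ we have $|E|\le\sqrt{AB}$ and
\begin{gather}
A'\ge\frac{(A+E)^2}n,\qquad -B'\ge\frac{(B+E)^2}n,\label{Ric}\\
\Ent(\rho_s)=\ell+\int_0^sA+\int_s^tB .\label{ent}
\end{gather}
\end{lemma}

\begin{proof}
By self-adjointness $E=\int\nabla u_s\cdot\nabla v_s$ for every $s$, so $|E|\le\sqrt{AB}$. Let $g=\log v_s$. Then $\partial_sg=-\Delta g-|\nabla g|^2$, and for $k\in W^{1,2}$
\begin{equation}\label{FP}
\int k\,\partial_s\rho=\int k\,(v\Delta u-u\Delta v)=\int\nabla k\cdot(2\rho\nabla g-\nabla\rho).
\end{equation}
Taking $k=g$ gives
\begin{equation}\label{first}
\frac{\d}{\d s}\int\rho_s\log v_s=A(s).
\end{equation}
This identity and its symmetric counterpart give \eqref{ent}. Taking $k=|\nabla g|^2$ gives
\begin{align*}
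A'&=-2\int\rho\,\nabla g\cdot\nabla(\Delta g+|\nabla g|^2)+\int\nabla|\nabla g|^2\cdot(2\rho\nabla g-\nabla\rho)\\
&=\int|\nabla g|^2\Delta\rho-2\int\rho\,\nabla g\cdot\nabla\Delta g .
\end{align*}
Since $-\int\rho\Delta g=A+E$, the bound for $A'$ follows from \eqref{Boch} and Jensen's inequality. The bound for $B'$ follows by symmetry.
\end{proof}

The second lemma compares $\rho_s$ with the heat flow issued from $\rho_0$. It is an entropic relative of the local hypercontractive bounds of \cite{BBG12}.

\begin{lemma}\label{L2}
Let $b>0$ and $0<s_1\le t$. Let $\tau\in C^1([0,s_1])$ be positive on $[0,s_1)$, with $\tau(s_1)=0$. Then
\begin{equation}\label{tr}
\ell+\int_{s_1}^tB-\frac{1-b}b\int_0^{s_1}A\le\Ent(\H_{\tau(0)}\rho_0)+n\int_0^{s_1}\frac{(b-1-\tau')^2}{4b\tau}\,\d s .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\log\H_{\tau(s)}\rho_s$ and
\[
J:=\int\rho_s\,\H_\tau|\nabla k|^2=-\int\rho_s\,\H_\tau\Delta k .
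\]
By \eqref{BL} and Jensen's inequality, $\int\rho_s|\nabla\H_\tau k|^2\le J-\tau J^2/n$. Applying \eqref{FP} to $\H_\tau k$ and then Young's inequality, we find
\begin{align*}
\frac\d{\d s}\Ent(\H_{\tau(s)}\rho_s)&=-(1+\tau')J+2\int\rho_s\,\nabla\H_\tau k\cdot\nabla\log v_s\\
&\le\frac Ab+(b-1-\tau')J-\frac{b\tau}nJ^2
\le\frac Ab+n\frac{(b-1-\tau')^2}{4b\tau}.
\end{align*}
Integrate over $[0,s_1]$ and use \eqref{ent} at $s=s_1$.
\end{proof}

The third lemma is the log-Harnack inequality. For equal times see \cite{BGL,AGS15}, and for different times in the smooth setting see \cite{W,BBG12}. We include the proof. Put $\omega(r):=r-1-\log r$.

\begin{lemma}\label{L3}
For $k\in\T_+$, $a,c>0$ and $x,z\in X$,
\[
\H_c(\log k)(x)\le\log\H_ak(z)+\frac{\sfd^2(x,z)}{4a}+n\,\omega(c/a).
\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to X$ join $z$ to $x$ with constant speed $L$. Set
\[
\tau(r)=ar+(c-a)r^2,\qquad g_r=\log\H_{a(1-r)}k,\qquad G_r=\H_{\tau(r)}g_r .
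\]
The function $G$ is Lipschitz on $[0,1]\times X$, and
\[
\partial_rG_r=(\tau'-a)\H_\tau\Delta g_r-a\H_\tau|\nabla g_r|^2
\]
is jointly continuous for $r>0$ by (P1). The pointwise form of \eqref{BL} gives, for a.e.\ $r$,
\begin{align*}
\frac\d{\d r}G_r(\gamma_r)&\le L\lip G_r-a(\lip G_r)^2+(\tau'-a)\H_\tau\Delta g_r-\frac{a\tau}n(\H_\tau\Delta g_r)^2\\
&\le\frac{L^2}{4a}+n\,\frac{(c-a)^2r}{a\,(a+(c-a)r)} .
\end{align*}
The last fraction has integral $\omega(c/a)$ over $[0,1]$. Integrate and let $L\to\sfd(x,z)$.
\end{proof}

To use \eqref{tr} we need lower bounds for $\ell$ in terms of the entropy on its right-hand side.

\begin{proposition}\label{P}
{\rm(a)} If $\diam X\le D$, $a,c>0$ and $a+c\le t$, then
\[
\ell\ge\Ent(\H_c\rho_0)-\frac{D^2}{4a}-n\,\omega(c/a).
\]
{\rm(b)} Let $c=t/8$. For a probability density $\rho\in\T_+$ put $\delta(\rho):=\frac1{4c}\int R^2\rho-\Ent(\H_c\rho)$. Then $\delta(\rho)\ge0$ and
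\[
\ell\ge-\tfrac14\delta(\rho_0)-\tfrac12\delta(\rho_t).
\]
\end{proposition}

\begin{proof}
Let $\rho,h\in\T_+$ with $\int\rho=1$, and let $k=\H_c\rho/\H_ah$. Then $\int h\,\H_ak=1$. Integrating Lemma \ref{L3} in $x$ against $\rho$, we get for every $z$
\begin{equation}\label{star}
\Ent(\H_c\rho)-\int\H_c\rho\,\log\H_ah\le\log\H_ak(z)+\frac1{4a}\int\sfd^2(\cdot,z)\rho+n\,\omega(c/a).
\end{equation}

(a) Take $\rho=\rho_0$ and $h=\H_{t-a-c}f$. Then $\inf\H_ak\le1/\int f$. By Jensen's inequality and \eqref{star},
\[
\int\rho_0\log v_0\ge\int\H_c\rho_0\,\log\H_ah\ge\Ent(\H_c\rho_0)+\log\int f-\frac{D^2}{4a}-n\,\omega(c/a).
\]
Also $\int\rho_t\log u_t=-\int\rho_t\log(f/\rho_t)\ge-\log\int f$. The sum of the two inequalities is (a).

(b) Take $a=c$ in \eqref{star} and integrate in $z$. Since $\int\log(h\,\H_ck)\le0$, we obtain
\begin{equation}\label{av}
\int\H_c\rho\,\log\H_ch\ge\int\log h-\delta(\rho).
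\end{equation}
The choice $h=1$ shows that $\delta(\rho)\ge0$.

We improve \eqref{av} by the local hypercontractivity argument of \cite{BBG12}. As $A$ is nondecreasing, $\int_0^tA\le tA(t)$. By \eqref{first}, and since $\varphi$, $f$ and $t$ are arbitrary, this is the local logarithmic Sobolev inequality
\[
\H_s(G\log G)-\H_sG\,\log\H_sG\le s\,\H_s(|\nabla G|^2/G),\qquad G\in\T_+,\ s>0 .
\]
Given $q\ge1$ and $w\in\T_+$, let $G_s=\exp(\frac{qc}s\H_{qc-s}\log w)$ for $c\le s\le qc$. Then
\[
\frac\d{\d s}\big(s\log\H_sG_s\big)=\log\H_sG_s+\frac{s\,\H_s(|\nabla G_s|^2/G_s)-\H_s(G_s\log G_s)}{\H_sG_s}\ge0 .
\]
Hence $q\log\H_{qc}w\ge\log\H_cG_c$. Moreover $\int\log G_c=q\int\log w$. Jensen's inequality and \eqref{av} with $h=G_c$ now give
\begin{equation}\label{avq}
\int\rho\,\log\H_{(q+1)c}w\ge\int\H_c\rho\,\log\H_{qc}w\ge\int\log w-\frac{\delta(\rho)}q .
\end{equation}
Let $w_0=\H_{3c}f$. Apply \eqref{avq} with $(\rho,q,w)=(\rho_0,4,w_0)$ and with $(\rho,q,w)=(\rho_t,2,1/w_0)$, and add:
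\[
\int\rho_0\log v_0+\int\rho_t\log\H_{3c}(1/w_0)\ge-\tfrac14\delta(\rho_0)-\tfrac12\delta(\rho_t).
\]
The left-hand side is at most $\ell$, because
\[
\int\rho_t\log\frac{\H_{3c}(1/w_0)}{u_t}\le\log\int f\,\H_{3c}(1/w_0)=0 .\qedhere
\]
\end{proof}

\section{Proof of the main results}

It suffices to prove Theorems \ref{T1} and \ref{T2} for $f\in\T_+$. Indeed, $\H_t$ is continuous from $L^2$ to $D(\Delta)$, and from $L^1$ to $D(\Delta)$ if $N<\infty$, while $f\mapsto\H_t(R^2f)$ is continuous from $L^2$ to $L^1$. Also, an integrable function is nonnegative as soon as its integral against every $\varphi\in\T_+$ is nonnegative. By homogeneity in $\varphi$ we may therefore work in the setting of Section \ref{s:lem}.

\subsection{Proof of the dimension-free inequality, Theorem \ref{T1}}

Let $c=t/8$, $\delta_0=\delta(\rho_0)$, $\delta_1=\delta(\rho_t)$, and
\[
R_0^2:=\int R^2\rho_0=\int\varphi R^2\H_tf,\qquad R_1^2:=\int R^2\rho_t=\int\varphi\,\H_t(R^2f).
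\]
Set
\[
P=\int_0^{t/4}A,\qquad M=\int_{t/4}^{3t/4}A,\qquad\tilde M=\int_{t/4}^{3t/4}B,\qquad\tilde P=\int_{3t/4}^tB .
\]
By \eqref{Ric}, $A$ is nondecreasing and $B$ is nonincreasing. So $M\ge2P\ge tA(0)/2$ and $\tilde M\ge2\tilde P$.

Apply Lemma \ref{L2} with $b=1/2$, $s_1=t/4$ and $\tau(s)=(s_1-s)/2$. Then $\tau(0)=c$ and the last term of \eqref{tr} vanishes. Using symmetry as well, we get
\begin{align}
\tilde M+\tilde P-P+\ell+\delta_0&\le2R_0^2/t,\label{x}\\
M+P-\tilde P+\ell+\delta_1&\le2R_1^2/t.\label{y}
\end{align}
By Proposition \ref{P}(b), both $2\ell+\delta_0+\delta_1$ and $4\ell+\delta_0+3\delta_1$ are nonnegative. Adding \eqref{x} and \eqref{y}, and using $2|E|\le A+B$, we find
\[
t|E|\le M+\tilde M\le2(R_0^2+R_1^2)/t .
\]
Adding \eqref{x} and three times \eqref{y}, we find
\[
2tA(0)\le(\tilde M-2\tilde P)+3M+2P\le2(R_0^2+3R_1^2)/t .
\]
Since $\varphi$ is arbitrary, these are the two inequalities in \eqref{two}. They imply \eqref{free}, and \eqref{eight} follows from $R\le D$.\hfill$\Box$

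\subsection{Proof of Theorem \ref{T2}}\label{ss:T2}

\emph{The function $\kappa$.} Write $\kappa=w^2/(2\theta)$, where $w=(1+\theta)e^{-\theta/2}-\sqrt{1-\theta^2}$. We have $w(0)=0$, $w'(0)=\frac12$ and
\[
w''=(1-\theta^2)^{-3/2}-\tfrac14(3-\theta)e^{-\theta/2}>0 .
\]
So $w/\theta$ increases, starting from $\frac12$. Therefore $\kappa$ is strictly increasing, $\kappa(1)=2/e$, and
\begin{equation}\label{kap}
\kappa(\theta)\ge\theta/8,\qquad\lim_{\theta\to0}\kappa(\theta)/\theta=1/8 .
\end{equation}
In particular $\theta\le8D^2/(Nt)$, and the stated properties of $\B$ follow.

\medskip
CASE 1: $\theta=1$. Let $Q(s):=n(t-s)-(t-s)^2(A(s)+E)$. By \eqref{Ric},
\[
Q'\le-\frac1n\big((t-s)(A+E)-n\big)^2\le0 .
\]
Hence $Q(0)\ge Q(t)=0$, so $E\le A(0)+E\le n/t$. By \eqref{target}, this proves \eqref{main}.

This argument proves \eqref{LY} for every $t$, and we use it to obtain \eqref{strict}, also for every $t$. The function $2n/t+\Delta\log v_{t/2}$ is nonnegative and has integral $2n/t$. By \eqref{two}, $|\nabla\log\rho_{t/2}|\le8D/t$, so the probability density $\rho_{t/2}$ is at least $e^{-8D^2/t}$. Thus
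\[
Q(0)\ge Q(t/2)=\frac{t^2}4\int\Big(\frac{2n}t+\Delta\log v_{t/2}\Big)\rho_{t/2}\ge\frac{nt}2e^{-8D^2/t},
\]
which gives \eqref{strict}.

\medskip
CASE 2: $\theta<1$. Rescaling the distance, we may assume $t=\theta$. Put
\begin{equation}\label{par}
\beta=\frac{1-\theta}2,\qquad r_0=\sqrt{\beta(1-\beta)},\qquad r_1=(1-\beta)e^{-\theta/2}.
\end{equation}
Then $2(r_1-r_0)=w(\theta)>0$, and \eqref{defB} says that $D=2\sqrt n\,(r_1-r_0)$. Let
\[
a=r_1(r_1-r_0),\qquad c=r_0(r_1-r_0),\qquad b=r_0e^{-\theta/2}.
\]
Since $c=(1-\beta)(b-\beta)$, we have $\beta<b<\frac12$. Also $a+c=r_1^2-r_0^2\le(1-\beta)\theta\le t$. Proposition \ref{P}(a) therefore gives
\begin{equation}\label{ell}
\Ent(\H_c\rho_0)-\ell\le n\Big(1-\frac{r_0}{r_1}\Big)+n\,\omega\Big(\frac{r_0}{r_1}\Big)=n\log\frac{r_1}{r_0}.
\end{equation}

From now on we regard $A$ and $B$ as functions of $\sigma=s+\beta\in[\beta,1-\beta]$. Symmetry then acts by $\sigma\mapsto1-\sigma$. Apply Lemma \ref{L2} with $s_1=b-\beta$ and $\tau=(b-\sigma)(1-\sigma)$. The initial value of $\tau$ is $c$, and $b-1-\tau'=2(b-\sigma)$. Together with \eqref{ell} this gives
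\begin{equation}\label{X}
\int_b^{1-\beta}B\,\d\sigma-\frac{1-b}b\int_\beta^bA\,\d\sigma\le n\log\frac{r_1}{r_0}+n\int_\beta^b\frac{b-\sigma}{b(1-\sigma)}\,\d\sigma .
\end{equation}
The functions $\bar A=n\sigma/(1-\sigma)$ and $\bar B=n(1-\sigma)/\sigma$ give equality in \eqref{X}. Indeed,
\[
\frac{(1-b)\sigma+(b-\sigma)}{b(1-\sigma)}=1,\qquad
\int_b^{1-\beta}\frac{1-\sigma}\sigma\,\d\sigma-(b-\beta)=\log\frac{1-\beta}b-\theta=\log\frac{r_1}{r_0}.
\]

We measure the deviation from $\bar A$ and $\bar B$ by
\[
\xi=(1-\sigma)^2\frac{A+E}n-(1-\sigma),\qquad\eta=\sigma^2\frac{B+E}n-\sigma,\qquad\mu=\frac En-1 .
\]
By \eqref{Ric}, $\xi'\ge\big((1-\sigma)(A+E)/n-1\big)^2$. So $\xi$ is nondecreasing and, by symmetry, $\eta$ is nonincreasing. Since $E\le\sqrt{AB}$,
\begin{equation}\label{cs}
\xi+\eta-\mu=\frac1n\big((1-\sigma)^2A+\sigma^2B-2\sigma(1-\sigma)E\big)\ge0 .
\end{equation}
We have $(A-\bar A)/n=\xi/(1-\sigma)^2-\mu$ and $(B-\bar B)/n=\eta/\sigma^2-\mu$. Writing $L=1-2b>0$, we can thus restate \eqref{X} as
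\begin{equation}\label{X2}
\int_b^{1-\beta}\frac\eta{\sigma^2}\,\d\sigma-\frac{1-b}b\int_\beta^b\frac\xi{(1-\sigma)^2}\,\d\sigma\le\frac{\beta L}b\,\mu .
\end{equation}

Let $\xi_0$ be the mean of $\xi$ on $[\beta,b]$ with weight $(1-\sigma)^{-2}$, and let $\eta_0$ be the mean of $\eta$ on $[1-b,1-\beta]$ with weight $\sigma^{-2}$. Both weights have mass $s_1/((1-b)(1-\beta))$. Let $\xi_1$ and $\eta_1$ be the unweighted means on $[b,1-b]$. By monotonicity and \eqref{cs},
\[
\xi(\beta)\le\xi_0\le\xi_1,\qquad\eta_0\le\eta_1,\qquad\mu\le\xi_1+\eta_1 .
\]
As $\eta$ and $\sigma^{-2}$ are both nonincreasing, Chebyshev's integral inequality gives $\int_b^{1-b}\eta\,\sigma^{-2}\,\d\sigma\ge L\eta_1/(b(1-b))$. Multiplying \eqref{X2} by $b(1-\beta)$, we obtain
\[
\frac{bs_1}{1-b}\,\eta_0+\frac{L(1-\beta)}{1-b}\,\eta_1-s_1\xi_0\le Lr_0^2\mu .
\]
The first two terms add up to $s_1\eta_0+L\eta_1+\frac{Ls_1}{1-b}(\eta_1-\eta_0)$, and the last summand is nonnegative. Dropping it, and then using symmetry, we arrive at
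\begin{equation}\label{fin}
s_1(\eta_0-\xi_0)+L\eta_1\le Lr_0^2\mu,\qquad s_1(\xi_0-\eta_0)+L\xi_1\le Lr_0^2\mu .
\end{equation}

The sum of these inequalities gives $\mu\le\xi_1+\eta_1\le2r_0^2\mu$. Since $2r_0^2<1$, it follows that $\mu\le0$ and $\xi_1+\eta_1\le0$. If $\xi(\beta)$ were positive, we would have $\xi_1\ge\xi_0>0$ and $\eta_0\le\eta_1<0$, contradicting the second inequality in \eqref{fin}. Hence $\xi(\beta)\le0$. Recalling that $t=\theta$, we have proved
\[
A|_{s=0}+E\le\frac n{1-\beta}=\frac Nt\,\frac\theta{1+\theta},\qquad E\le n=\frac{N\theta}{2t}.
\]
By \eqref{target}, this is \eqref{main}.\hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}

The examples are compact intervals in $[0,\infty)$ with the normalized measure $x^{N-1}\d x$. They are $\RCD(0,N)$ spaces, and their heat flow solves the Neumann problem for $\partial_x^2+\frac{N-1}x\partial_x$.

\medskip
STEP 1. We claim that, for $0<\theta<1$ and $\kappa_*>\kappa(\theta)$,
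\begin{equation}\label{low}
\liminf_{N\to\infty}\frac tN\,\Lambda\big(N,\sqrt{\kappa_*Nt},t\big)\ge\frac\theta{1+\theta}.
\end{equation}
By scaling we may take $t=\theta$. We use the notation \eqref{par} and the variables $r=x/(2\sqrt n)$ and $\sigma=s+\beta$, where $s\in[0,t]$ is the time. The heat equation becomes
\[
\partial_\sigma u=\frac1{4n}\Big(\partial_r^2u+\frac{2n-1}r\,\partial_ru\Big),
\]
and $G(r,\sigma)=\sigma^{-n}e^{-nr^2/\sigma}$ solves it.

Note that $r_1>\frac12$ and that $G(r_0,\beta)(r_0/r_1)^{2n}=G(r_0,1-\beta)$. Choose $r_2>r_1$ close to $r_1$, and then $\varepsilon>0$ small, both independent of $n$, so that the following hold. First, $2\varepsilon<r_0$ and $\frac12+\varepsilon<r_2$. Second, the interval $X=\{r_0-2\varepsilon\le r\le r_2\}$ has diameter at most $\sqrt{\kappa_*Nt}$. Third,
\begin{equation}\label{choice}
G(r_0-2\varepsilon,\beta)\Big(\frac{r_0+\varepsilon}{r_2}\Big)^{2n}\le G(r_0+\varepsilon,1-\beta).
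\end{equation}
Let $u$ be the heat flow on $X$ of $f=G(\cdot,\beta)\,\mathbf 1_{\{r\le r_0+\varepsilon\}}$. The mean $\bar f$ of $f$ is at most the left-hand side of \eqref{choice}.

\emph{Upper bound for $u$.} The one-dimensional Neumann flow preserves monotonicity, so $u$ is nonincreasing in $r$ and $u(r_2,\sigma)\le\bar f$. At the left endpoint $\partial_rG<0$. The maximum principle gives $u\le G+\bar f$, and by \eqref{choice}
\begin{equation}\label{up}
u(r_0+\varepsilon,1-\beta)\le2G(r_0+\varepsilon,1-\beta).
\end{equation}

\emph{Lower bound for $u$.} A product $G\psi$ is a subsolution when
\[
\partial_\sigma\psi-\frac1{4n}\partial_r^2\psi-V\partial_r\psi\le0,\qquad V(r,\sigma):=\frac{2n-1}{4nr}-\frac r\sigma .
\]
The curve $\gamma(\sigma)=\sqrt{(1-\frac1{2n})\sigma(1-\sigma)}$ satisfies $\gamma'=-V(\gamma,\sigma)$. For large $n$ the strip $|r-\gamma|\le\varepsilon$ lies inside $X$. On this strip take
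\[
\psi=\exp\Big(-\frac{\pi^2(\sigma-\beta)}{16n\varepsilon^2}\Big)\cos\frac{\pi(r-\gamma)}{2\varepsilon}.
\]
The expression above then equals $-(V(r,\sigma)-V(\gamma,\sigma))\,\partial_r\psi$. It is nonpositive, because $V(r,\sigma)-V(\gamma,\sigma)$ and $\partial_r\psi$ both have the sign of $\gamma-r$. Moreover $G\psi\le f$ at $\sigma=\beta$, and $\psi$ vanishes on the sides of the strip. So $u\ge G\psi$. At $r_*:=\gamma(1-\beta)<r_0$ we get
\begin{equation}\label{down}
u(r_*,1-\beta)\ge e^{-\pi^2/(16n\varepsilon^2)}\,G(r_*,1-\beta).
\end{equation}

At the final time $-\Delta\log u\le\Lambda$. Integrating this from the left endpoint, where $\partial_ru=0$, gives $-\partial_r\log u\le2\Lambda r$. Put $\alpha=(r_0+\varepsilon)^2-r_*^2\ge\varepsilon^2$. By \eqref{up} and \eqref{down},
\[
\Lambda\alpha\ge\log\frac{u(r_*,1-\beta)}{u(r_0+\varepsilon,1-\beta)}\ge\frac{n\alpha}{1-\beta}-\log2-\frac{\pi^2}{16n\varepsilon^2}.
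\]
Thus $\Lambda\ge N/(1+\theta)-O(1)$ as $N\to\infty$, which proves \eqref{low}.

\medskip
STEP 2. By scaling let $t=1$. Consider sequences $D_j\to\infty$ and $N_j\in[1,\infty]$, with corresponding values $\Lambda_j\le\B_j$. We must show that $\liminf\Lambda_j/\B_j\ge1$. Passing to a subsequence, we may assume that $D_j^2/N_j\to\kappa_\infty\in[0,\infty]$ and that one of the three cases below occurs. Recall that $\Lambda$ is nondecreasing in $N$ and in $D$.

Suppose that $N_j\to\infty$ and $\kappa_\infty>0$. Then \eqref{low} gives $\liminf\Lambda_j/N_j\ge\theta/(1+\theta)$ for every $\theta<1$ with $\kappa(\theta)<\kappa_\infty$. The supremum of these lower bounds is $\lim\B_j/N_j$.

Suppose that $\kappa_\infty=0$. Apply \eqref{low} in dimension $D_j^2/\kappa_*$, which is eventually smaller than $N_j$. This gives $\liminf\Lambda_j/D_j^2\ge\theta/((1+\theta)\kappa_*)$. Let $\kappa_*\downarrow\kappa(\theta)$ and then $\theta\downarrow0$. By \eqref{kap} the lower bound tends to $8$, while $\B_j\le8D_j^2$.

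Suppose that $N_j$ is bounded. Fix $\beta>0$ and take $X=[0,D_j]$, $G(x,\sigma)=\sigma^{-N_j/2}e^{-x^2/(4\sigma)}$ and $f=G(\cdot,\beta)$. As in Step 1, $u\le G+\bar f$, and now $\bar f\to0$. Also $u\ge G$, since $\partial_xG=0$ at $x=0$ and $\partial_xG<0$ at $x=D_j$. Integrating $-\Delta\log u\le\Lambda_j$ twice at time $1$, we get
\[
\frac{\Lambda_j}{2N_j}\ge\log\frac{u(0,1+\beta)}{u(1,1+\beta)}\ge\frac1{4(1+\beta)}-o(1).
\]
Since $\B_j\le N_j/2$, it remains to let $\beta\downarrow0$.\hfill$\Box$

\subsection{Proof of Corollary \ref{C}}

By bounded approximation we may assume $f\in\T_+$. Let $g_r=\log\H_rf$. The derivative $\partial_rg_r$ is jointly continuous by (P1). So Theorems \ref{T1} and \ref{T2}, together with (P2), give $(\lip g_r)^2\le\partial_rg_r+\B(N,D,r)$ everywhere. Along a Lipschitz curve $\gamma:[s,t]\to X$ from $x$ to $y$ we then have, for a.e.\ $r$,
\[
\frac\d{\d r}g_r(\gamma_r)\ge(\lip g_r)^2-|\dot\gamma_r|\lip g_r-\B(N,D,r)\ge-\frac{|\dot\gamma_r|^2}4-\B(N,D,r).
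\]
Integrate in $r$ and optimize over $\gamma$. The last assertion follows from $\B(N,D,r)\le8D^2/r^2$.\hfill$\Box$

\end{document}
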